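\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\Tn}{\mathcal T_n}
\newcommand{\sig}{\boldsymbol\sigma}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\ta}{\boldsymbol\tau}
\newcommand{\ph}{\boldsymbol\varphi}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathbf m}
\newcommand{\rr}{\mathbf r}
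\newcommand{\ut}{\widetilde u}

\title{\textbf{\large Hypercircle estimates for the exact error\\ of virtual element methods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct an equilibrated a posteriori error estimator for the primal and mixed virtual element methods (VEM) of degree $p$ for two dimensional diffusion problems.
It gives guaranteed upper and lower bounds on the exact energy error, i.e., the error of the virtual functions themselves.
Up to data oscillation, it is locally efficient and its effectivity index lies between $1$ and $1+\varepsilon$, uniformly in the mesh size, the degree, and the stabilization.
No stabilization or polynomial projection term appears in the bounds.
The estimator requires elementwise finite element problems whose degree and number of geometric layers are $O(p+\log(1/\varepsilon))$.
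The main tool is a rigidity theorem: the distance of a virtual function from polynomials is controlled by its distance from the exact solution on a patch.
We also obtain a guaranteed and $p$-robust estimator based on local flux reconstruction, which avoids the mixed method.
\end{abstract}

\section{Introduction}
The virtual element method~\cite{basic,BFM} works on polygonal meshes and treats hanging nodes as ordinary vertices, which makes it attractive for adaptivity.
Its a posteriori analysis has a specific difficulty: the discrete solution is not known inside the elements.
Residual estimators~\cite{CGPS,BMM} therefore use a polynomial projection of this solution and measure the remainder through the stabilization.
Their constants depend on the stabilization, and their lower bounds contain terms other than the error.

For finite elements, the hypercircle method of Prager and Synge~\cite{PS} gives upper bounds with constant one, and local versions of it are efficient uniformly in $p$; see~\cite{BPS,EV}.
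Dassi, Gedicke, and Mascotto~\cite{DGM} carried this method over to the VEM.
Let $E$ be the combined energy error of the primal and mixed methods, and $E_\Pi$ the error of the polynomial projections of the two discrete solutions.
Theorems~3.1 and~3.2 of~\cite{DGM} show that a computable quantity $\eta_{\mathfrak{eq}}$ satisfies, up to data oscillation,
\begin{equation}\label{old}
E^2\le 4\alpha_{\min}^{-1}\,\eta_{\mathfrak{eq}}^2,
\qquad
\eta_{\mathfrak{eq}}^2\le 4(1+\alpha_{\max})E^2+2(2+\alpha_{\max})E_\Pi^2 .
\end{equation}
Here $\alpha_{\min}\le1\le\alpha_{\max}$ bound the stability constants of the two methods.
The estimates given in~\cite{DGM}, for particular stabilizations and convex elements, are $\alpha_{\min}^{-1}=O(p^5)$ and $\alpha_{\max}=O(p^7)$.

The same authors later obtained efficient local flux reconstructions by hybridization~\cite{DGM2}.
Chaumont-Frelet, Gedicke, and Mascotto~\cite{CGM} proved bounds whose constants are independent of the stabilization.
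They are also independent of $p$ under further mesh conditions, notably that two elements share at most one edge.
These bounds concern a modified error measure, built on a generalised gradient.
Stabilization-free bounds for the energy error itself were proved by Beir\~ao da Veiga, Canuto, Nochetto, Vacca, and Verani~\cite{BCNVV}, and extended to higher order in~\cite{CF}.
They require triangular meshes with hanging nodes and a sufficiently large stabilization parameter, and they are not claimed to be uniform in $p$.
On general polygonal meshes, we know of no estimator proved to be equivalent to the exact error, even for fixed $p$.

\medskip
This paper provides such an estimator.
Given $\varepsilon\in(0,1]$, we compute two numbers $\eta$ and $\delta$, element by element, such that, up to data oscillation,
\begin{equation}\label{new}
(1-\varepsilon)E\;\le\;\eta-\delta\;\le\; E\;\le\;\eta+\delta\;\le\;(1+\varepsilon)E .
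\end{equation}
A local lower bound holds as well.
The result is valid for every degree and every stabilization, and the elements need not be convex.
We add one mesh condition to those of~\cite{DGM}, which holds automatically once the number of elements exceeds a fixed threshold.
A change of estimator is unavoidable, since $E_\Pi$ cannot be removed from~\eqref{old}; see Remark~\ref{rem:old}.

The estimator replaces the virtual functions by finite element functions on a subtriangulation of each element.
Explicit approximations of virtual functions were used for other purposes in~\cite{TZ,CBP}, and our geometric subtriangulations are those of the $hp$-version~\cite{GB}.
The difficulty is that the error of this replacement has to be small \emph{relative to $E$}, although $E$ may be far smaller than $E_\Pi$, or even zero.
We show that a resolution depending neither on the solution nor on the mesh size is enough.

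The paper is organized as follows.
Section~\ref{sec:VEM} recalls the virtual element spaces and proves that
\begin{itemize}
\item virtual functions are approximated at an exponential rate on geometric subtriangulations, with constants explicit in $p$;
\item their distance from polynomials is bounded by the exact error on a patch (Theorem~\ref{thm:rigid}).
\end{itemize}
Section~\ref{sec:hyper} introduces the estimator and proves~\eqref{new}; see Theorems~\ref{thm:rel} and~\ref{thm:eff}.
Section~\ref{sec:local} deals with local flux reconstruction, and Section~\ref{sec:concl} concludes.

\paragraph*{Notation.}
We write $(\cdot,\cdot)_{D}$ and $\|\cdot\|_{D}$ for the inner product and norm of $L^2(D)$, and $|\cdot|_{1,D}$ for the $H^1$ seminorm.
The space of polynomials of degree at most $k$ is $\PP_k$, with $\PP_{-1}=\{0\}$, and $\Pi^0_k$ is the elementwise $L^2$ projector onto it.
The open disc of centre $x$ and radius $r$ is $B(x,r)$.
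We set $\rot\ta=\partial_x\tau_2-\partial_y\tau_1$ and $\curl v=(\partial_yv,-\partial_xv)$.

Points and directions are identified with complex numbers $z=x+iy$, and a vector field $\ta$ with the function $\tau_1-i\tau_2$.
For a unit tangent $t$ with normal $\n=-it$, and for holomorphic $G$,
\begin{equation}\label{complex}
\begin{gathered}
2\partial_{\bar z}\ta=\div\ta-i\rot\ta,\qquad t\,\ta=\ta\cdot t+i\,\ta\cdot\n,\\
\curl v=i\nabla v,\qquad G'=\nabla\Re G=\curl\Im G .
\end{gathered}
\end{equation}

The letters $C,c,b,\theta$ denote positive constants that may change from line to line.
They depend only on the quantities $\gamma$, $k_*$, $k^*$, and $\operatorname{card}(\mathcal X)$ introduced below.
A factor $C^p$ absorbs constants and powers of $p$.
We often use the following consequence of the Legendre expansion.
\begin{itemize}
\item[(\textbf P)] Let $m$ be a polynomial of degree at most $k\ge1$ in one (two) variables, and $S$ an interval (a disc) of diameter at least $c$ contained in $B(0,C)$.
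The moduli of the coefficients of $m$ sum to at most $C^k\|m\|_S$.
Hence $m$ and its first derivatives are bounded by $C^k\|m\|_S$ for real or complex arguments of modulus at most $C$.
\end{itemize}

\paragraph*{The model problem.}
Let $\Omega\subset\mathbb R^2$ be a bounded, connected, Lipschitz polygon.
Its boundary is split into $\Gamma_D$, of positive length, and $\Gamma_N$.
Given $0<k_*\le\kappa\le k^*$ and $f\in L^2(\Omega)$, let $u\in H^1(\Omega)$ be the weak solution to
\begin{equation}\label{pde}
-\div(\kappa\nabla u)=f\ \text{ in }\Omega,\qquad u=g_D\ \text{ on }\Gamma_D,\qquad \n\cdot\kappa\nabla u=g_N\ \text{ on }\Gamma_N .
\end{equation}
The flux, which is the unknown of the mixed formulation, is $\sig:=-\kappa\nabla u$.

\section{Virtual element discretization}\label{sec:VEM}
Sections~\ref{sub:mesh} and~\ref{sub:spaces} fix the meshes and the discrete spaces.
Section~\ref{sub:approx} studies the approximation of virtual functions, and Section~\ref{sub:rigid} proves the rigidity theorem.

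\subsection{Polygonal meshes}\label{sub:mesh}
Let $\Tn$ be a conforming decomposition of $\Omega$ into polygons $K$ of diameter $h_K$, where hanging nodes count as vertices.
Let $p\ge1$. As in~\cite{DGM}, we assume that
\begin{itemize}
\item[(\textbf{G1})] each $K$ is star-shaped with respect to a disc $B(x_K,\gamma h_K)$;
\item[(\textbf{G2})] each edge $e$ of $K$ has length $h_e\ge\gamma h_K$;
\item[(\textbf K)] $\kappa$ is constant on each of finitely many fixed polygonal subdomains $\Omega_i$, and each $\Omega_i$ is the interior of a union of closed elements;
\item[(\textbf D)] each boundary edge lies in $\Gamma_D$ or in $\Gamma_N$, the datum on it belongs to $\PP_p$, and $g_D$ is continuous.
\end{itemize}
Joining each $x_K$ to the vertices of $K$ gives the \emph{fan triangulation} $\mathcal F_n$, which is shape-regular by (\textbf{G1})--(\textbf{G2}).
In particular, the number of edges of an element and the number of elements at a vertex are bounded, and neighbouring elements have comparable diameters.

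We call a disc \emph{flat} if one of the following holds:
\begin{itemize}
\item[(a)] it lies in one subdomain;
\item[(b)] a diameter splits it into two halves that lie in two different subdomains;
\item[(c)] one half lies in a subdomain, its diameter lies in $\Gamma_D$ or in $\Gamma_N$, and the boundary datum is a single polynomial on this diameter.
\end{itemize}
Let $\mathcal X$ be the set of points of $\overline\Omega$ that are not the centre of a flat disc.
It consists of corners and junctions of the subdomains and of break points of the boundary conditions.
It is finite and independent of the mesh, and its points are mesh vertices.
An element is \emph{regular} if it has no vertex in $\mathcal X$. Our additional assumption is that
\begin{itemize}
\item[(\textbf X)] $\Tn$ contains at least one regular element.
\end{itemize}
At most $C$ elements fail to be regular. Thus (\textbf X) holds for every mesh with more than $C$ elements.

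\paragraph*{Patches.}
Given $K$, fix a shortest chain of elements from $K$ to a regular element $K_0$, in which consecutive elements share an edge.
The patch $\omega_K$ is the interior of the union of the closed elements that belong to the chain or touch $\overline{K_0}$.
If $K$ is regular, this is the usual element patch.
Each patch consists of at most $C$ elements connected through edges, and each element lies in at most $C$ patches.

Let $f_K$ be the $L^2(\omega_K)$ projection of $f$ onto the functions that belong to $\PP_{p-1}$ on each $\omega_K\cap\Omega_i$.
Let $c_K$ satisfy $\|v-\Pi^0_{p-1}v\|_K\le c_K|v|_{1,K}$ on $H^1(K)$.
One can take $c_K=Ch_K/p$, or $c_K=h_K/\pi$ if $K$ is convex. Define
\[
\osc_K:=c_K\|\kappa^{-\frac12}(f-\Pi^0_{p-1}f)\|_K,\qquad \Osc_K:=h_K\|f-f_K\|_{\omega_K}.
\]
For these and for the estimators below, dropping the index $K$ denotes the $\ell^2$ sum over $\Tn$.
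If $f$ is smooth on each $\overline{\Omega_i}$, then $\osc$ and $\Osc$ are $O(h^{p+1})$.

\paragraph*{Geometric subtriangulations.}
Let $q\in\mathbb N$. Bisect each fan triangle of $K$ through the midpoint of its edge on $\partial K$.
Each half contains exactly one vertex $\nu$ of $K$.
Cut it along the images of the side opposite to $\nu$ under the dilations of centre $\nu$ and ratios $2^{-1},\dots,2^{-q}$, and split each trapezoid along a diagonal.
This gives a conforming triangulation $\mathcal S_q$ of $\Omega$, shape-regular uniformly in $q$, with $O(q)$ triangles per element.

We denote by $W_q(K)$ the continuous piecewise $\PP_q$ functions on $\mathcal S_q|_K$.
The piecewise $[\PP_q]^2$ fields in $H(\div,K)$ and in $H(\rot,K)$ form the spaces $\mathbf W^{\div}_q(K)$ and $\mathbf W^{\rot}_q(K)$.

\subsection{Virtual elements for the primal and mixed formulations}\label{sub:spaces}
For $k\ge1$, the local spaces of~\cite[Sections~2.2 and~2.3]{DGM} are
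\[
\begin{split}
\widetilde V_k(K)&:=\{v\in H^1(K)\cap C^0(\overline K)\mid \Delta v\in\PP_{k-2},\ v|_e\in\PP_k\text{ on all edges }e\},\\
\Sig_k(K)&:=\{\ta\in [L^2(K)]^2\mid \div\ta,\ \rot\ta\in\PP_{k-1},\ \n\cdot\ta|_e\in\PP_k\text{ on all edges }e\}.
\end{split}
\]
Note that $\curl\widetilde V_k(K)\subset\Sig_k(K)$.
Let $\mathcal H_k(K)$ consist of the harmonic functions in $\widetilde V_k(K)$.
The degrees of freedom of $v\in\widetilde V_p(K)$ give $v|_{\partial K}$ and $\Pi^0_{p-2}v$.
Those of $\ta\in\Sig_p(K)$ give $\n\cdot\ta$, $\div\ta$, and $\rot\ta$.

Whatever the stabilizations, the solutions $\ut_n\in H^1(\Omega)$ and $\sig_n\in H(\div,\Omega)$ to the primal and mixed methods satisfy
\begin{equation}\label{adm}
\begin{aligned}
&\ut_n|_K\in\widetilde V_p(K), && \ut_n=g_D\ \text{ on }\Gamma_D,\\
&\sig_n|_K\in\Sig_p(K), && \n\cdot\sig_n=-g_N\ \text{ on }\Gamma_N,\qquad \div\sig_n=\Pi^0_{p-1}f .
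\end{aligned}
\end{equation}
We use nothing else about the two methods. All results hold for any pair satisfying~\eqref{adm}.

\subsection{Structure and approximation of virtual functions}\label{sub:approx}
In this section, $h_K=1$ and $x_K=0$.

\begin{lem}\label{lem:split}
Let $\ta\in[L^2(K)]^2$ with $\div\ta,\rot\ta\in\PP_{k-1}$. Then $\ta=\m+G'$, where $\m\in[\PP_k]^2$, $G$ is holomorphic, and $\|G'\|_K\le C^k\|\ta\|_K$.
If $\ta\in\Sig_k(K)$, then $\Im G\in\mathcal H_{k+1}(K)$.
\end{lem}
\begin{proof}
Let $\beta=\max(\gamma^2-|z|^2,0)$. The identity $(\div\ta,\beta\div\ta)_K=-(\ta,\nabla(\beta\div\ta))_K$ and (\textbf P) give $\|\div\ta\|_K\le C^k\|\ta\|_K$.
The same argument applies to $\rot\ta$.
Integrate the polynomial $\partial_{\bar z}\ta$ termwise in $\bar z$.
This gives $\m\in[\PP_k]^2$ with $\partial_{\bar z}\m=\partial_{\bar z}\ta$ and, by (\textbf P), $\|\m\|_K\le C^k\|\ta\|_K$.
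The function $\ta-\m$ is holomorphic and has a primitive $G$, since $K$ is simply connected.
By~\eqref{complex}, the tangential derivative of $\Im G$ on $\partial K$ is $\n\cdot(\ta-\m)$, which proves the last claim.
\end{proof}

Let $r(z)$ be the distance from $z$ to the vertices of $K$.

\begin{lem}\label{lem:reg}
Let $G$ be holomorphic in $K$ with $\chi:=\Im G\in\mathcal H_k(K)$.
For each $z\in\overline K$ with $r(z)>0$, $G$ extends holomorphically to $B(z,c\,r(z))$, and $|G'|\le C^kr(z)^{-1/2}|\chi|_{1,K}$ on this disc.
\end{lem}
\begin{proof}
We may assume that $\chi$ has zero mean and $|\chi|_{1,K}=1$.
For each edge $e$, let $P_e$ be the polynomial in $z$ that equals $\chi$ on $e$.
The trace inequality and (\textbf P) give $|P_e|+|P_e'|\le C^k$ on $B(0,3)$.
Hence $|\chi(y)-\chi(\nu)|\le C^k|y-\nu|$ for all vertices $\nu$ and all $y\in\partial K$.

By (\textbf{G1}), $K$ does not meet the infinite cone at $\nu$ opposite to the cone spanned by $B(x_K,\gamma)$.
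Thus, with $\vartheta=\arg(x_K-\nu)$, the harmonic function $\Re\sqrt{e^{-i\vartheta}(y-\nu)}$ lies between $c|y-\nu|^{1/2}$ and $|y-\nu|^{1/2}$ on $\overline K$.
The maximum principle yields
\[
|\chi(y)-\chi(\nu)|\le C^k|y-\nu|^{1/2}\qquad\forall y\in\overline K .
\]

Let $\nu$ be a vertex nearest to $z$, let $r=r(z)$, and let $c$ be small.
Either $B(z,2cr)\subset K$, or there is a point $y$ on an edge $e$ with $|y-z|\le2cr$.
In the second case, $B(y,4cr)\cap K$ is a half-disc, and we extend $\chi-\Re P_e$ to $B(y,4cr)$ by odd reflection.
On this disc, $|P_e-\chi(\nu)|\le|\chi(y)-\chi(\nu)|+C^kr\le C^kr^{1/2}$.
In both cases, $\chi$ is harmonic on $B(z,2cr)$ and $|\chi-\chi(\nu)|\le C^kr^{1/2}$ there.
The interior gradient estimate and $|G'|=|\nabla\chi|$ conclude the proof.
\end{proof}

We recall two results on a reference triangle $\widehat T$.
If the derivatives of $v$ of each order $j\ge0$ are bounded by $A\,C^jj!$ on $\widehat T$, then $v$ is within $CA2^{-bq}$ of $\PP_q$ in $W^{1,\infty}(\widehat T)$; see~\cite[Section~3.2]{Melenk}.
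A continuous piecewise $\PP_q$ function on $\partial\widehat T$ has an extension in $\PP_q$ whose $H^1$ norm is at most $C$ times its $H^{1/2}(\partial\widehat T)$ norm; see~\cite{BCMP}.

\begin{lem}\label{lem:hp}
Let $G=\chi^*+i\chi$ be as in Lemma~\ref{lem:reg}, and let $q\ge k$.
There are $\chi_q,\chi_q^*\in W_q(K)$ such that $\chi_q=\chi$ on $\partial K$ and
\[
|\chi-\chi_q|_{1,K}+|\chi^*-\chi^*_q|_{1,K}\le C^k2^{-bq}|\chi|_{1,K}.
\]
\end{lem}
\begin{proof}
Let $|\chi|_{1,K}=1$ and $v\in\{\chi,\chi^*\}$. We first find, on each triangle $T$ of $\mathcal S_q|_K$, a polynomial $v_T\in\PP_q$ with
\begin{equation}\label{localapprox}
\|v-v_T\|_{L^\infty(T)}+|v-v_T|_{1,T}\le C^k2^{-bq}.
\end{equation}
If $T$ contains a vertex $\nu$ of $K$, then $h_T\le 2^{-q}$. Integrating the bound of Lemma~\ref{lem:reg} shows that $v_T=v(\nu)$ will do.
Otherwise, $r$ is comparable to $h_T$ on $T$.
Cauchy's estimates then give $h_T^j|G^{(j)}|\le C^kC^jj!$ on $T$ for $j\ge1$.
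We subtract a constant from $v$ and apply the first result recalled above. Both terms in~\eqref{localapprox} are scale invariant.

Next, interpolate $v$ at the $q+1$ Chebyshev--Lobatto nodes of each edge of $\mathcal S_q|_K$.
The interpolant is continuous on the skeleton, and it equals $\chi$ on $\partial K$ if $v=\chi$.
The Lebesgue constant is at most $Cq$, so the interpolant differs from $v_T$ by at most $C^kq2^{-bq}$ on $\partial T$.
By Markov's inequality and the second result recalled above, this difference has an extension in $\PP_q$ with $H^1(T)$ seminorm at most $C^kq^32^{-bq}$.
Adding it to $v_T$ and decreasing $b$ gives the assertion.
\end{proof}

\subsection{Rigidity of virtual functions}\label{sub:rigid}
For a vector field $\ta$, define
\[
d_K(\ta):=\min_{\m\in[\PP_{p+1}]^2}\|\ta-\m\|_K,\qquad \DD\ta:=\frac{\partial_z^{p+2}\ta}{(p+2)!}.
\]
Suppose that $\div\ta,\rot\ta\in\PP_{p-1}$ on $K$. Then $\ta$ is a holomorphic function plus a polynomial of degree at most $p$ in $z$ and $\bar z$, so $\DD\ta$ is holomorphic.
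On a disc centred at $z_0$, the function $(z-z_0)^{p+2}$ is $L^2$ orthogonal to the other powers of $z-z_0$ and to all polynomials of degree at most $p+1$ in $z$ and $\bar z$.
Testing with it gives
\begin{equation}\label{cauchy}
|\DD\ta(z_0)|\le\sqrt{p+3}\;\dist(z_0,\partial K)^{-(p+3)}\,d_K(\ta)\qquad\forall z_0\in K .
\end{equation}
For virtual functions, a converse holds even if $\DD\ta$ is observed only on a small disc.

\begin{lem}\label{lem:doubling}
Let $h_K=1$ and $0<\rho<\gamma$. There is $C_\rho$, depending only on $\gamma$ and $\rho$, such that
\[
d_K(\ta)\le C_\rho^{\,p}\sup_{B(x_K,\rho)}|\DD\ta|\qquad\forall\ta\in\Sig_p(K).
\]
\end{lem}
\begin{proof}
Denote the supremum by $\mu$ and set $\ell=p+3$.
Write $\ta=\m+G'$ as in Lemma~\ref{lem:split}, so that $\chi=\Im G\in\mathcal H_{p+1}(K)$ and $G^{(\ell)}=(p+2)!\,\DD\ta$.

Let $\nu_1,\dots,\nu_N$ be the vertices of $K$, with interior angles $\alpha_j\pi$, where $c\le\alpha_j<2$.
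Let $\Phi$ map the unit disc conformally onto $K$ with $\Phi(0)=x_K$, and let $\Phi(\zeta_j)=\nu_j$.
The Schwarz--Christoffel formula~\cite{DT} reads
\begin{equation}\label{SC}
\Phi'(\zeta)=\Phi'(0)\prod_{j=1}^N(1-\zeta/\zeta_j)^{\alpha_j-1}.
\end{equation}
The Schwarz lemma gives $\gamma\le|\Phi'(0)|\le1$ and $|\Phi(\zeta)-x_K|\le|\zeta|$.

\emph{Step 1: reduction to a polynomial.}
On an open edge with tangent $t$, we have $\Im(t^\ell G^{(\ell)})=\partial_t^\ell\chi=0$.
On the corresponding arc of the unit circle, $i\zeta\Phi'(\zeta)$ is a real multiple of $t$. Hence
\[
R(\zeta):=(i\zeta\Phi'(\zeta))^\ell\,(\DD\ta)(\Phi(\zeta))
\]
is real on the circle away from the $\zeta_j$.
It extends by reflection to a holomorphic function on the Riemann sphere minus these points.
Lemma~\ref{lem:reg} gives $\DD\ta=O(|z-\nu_j|^{-\ell})$ near $\nu_j$.
By~\eqref{SC}, $\Phi'/(\Phi-\nu_j)=O(|\zeta-\zeta_j|^{-1})$ near $\zeta_j$.
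Thus $R$ has at most a pole of order $\ell$ at $\zeta_j$, and
$P(\zeta):=\zeta^{-\ell}R(\zeta)\prod_j(\zeta-\zeta_j)^\ell$ is a polynomial of degree at most $N\ell$.
On the disc,
\[
|P(\zeta)|=W(\zeta)^\ell\,|(\DD\ta)(\Phi(\zeta))|,\qquad W(\zeta):=|\Phi'(0)|\prod_j|\zeta-\zeta_j|^{\alpha_j}\le C .
\]
It follows that
\begin{equation}\label{Pbound}
\max_{|\zeta|\le1}|P|\le\rho^{-N\ell}\max_{|\zeta|\le\rho}|P|\le C_\rho^{\,p}\mu .
\end{equation}

\emph{Step 2: a lower bound on $W$.}
The harmonic measure of an edge, seen from the barycentre of its fan triangle, is at least $c$ in that triangle, and hence also in $K$.
By Harnack's inequality, the same holds when it is seen from $x_K$.
So the arcs between consecutive $\zeta_j$ have length at least $c$.
Integrating~\eqref{SC}, we obtain $|\Phi(\zeta)-\nu_j|\le C|\zeta-\zeta_j|^{\alpha_j}$ for $|\zeta-\zeta_j|\le c$.

Let $K^\flat$ be the union of the segments from $x_K$ to the points of the middle thirds of the edges.
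This set has distance at least $c$ from the vertices.
Therefore its preimage has distance at least $c$ from the $\zeta_j$, and $W\ge c$ there.
By~\eqref{Pbound}, $|\DD\ta|\le C_\rho^{\,p}\mu$ on $K^\flat$.

\emph{Step 3: conclusion.}
Let $Q$ be the Taylor polynomial of $G$ of degree $p+2$ at $x_K$.
Taylor's formula along the segments gives $|G-Q|\le C_\rho^{\,p}\mu$ on $K^\flat$.
The function $\Im(G-Q)$ belongs to $\mathcal H_{p+2}(K)$ and obeys this bound on the middle third of each edge.
By (\textbf P), its trace has Lipschitz norm at most $C_\rho^{\,p}\mu$.
The Dirichlet principle now yields
\[
d_K(\ta)\le\|\ta-\m-Q'\|_K=|\Im(G-Q)|_{1,K}\le C_\rho^{\,p}\mu.\qedhere
\]
\end{proof}

The next theorem quantifies a simple observation.
Let a function be harmonic near $\overline K$ and polynomial on each edge.
A high complex derivative of it maps $\partial K$ into finitely many lines through the origin, and so it is constant by the open mapping theorem.
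Hence the function is a polynomial.

\begin{thm}\label{thm:rigid}
Assume (\textbf{G1}), (\textbf{G2}), (\textbf K), (\textbf D), and (\textbf X).
Let $K\in\Tn$, let $L$ be $\nabla$ or $\curl$, and let $\ta|_{K'}\in\Sig_p(K')$ for all elements $K'\subset\omega_K$. Then
\begin{equation}\label{rigid}
d_K(\ta)\le C^p\big(\|Lu-\ta\|_{\omega_K}+\Osc_K\big).
\end{equation}
\end{thm}
\begin{proof}
Scale so that $h_K=1$, write $\omega=\omega_K$, and let $K_0$ be the regular element in the definition of $\omega$.
Let $w$ solve~\eqref{pde} with $f$ replaced by $f_K$ on $\omega$.
Since $f-f_K$ has zero mean, the Poincar\'e inequality on $\omega$ gives $|u-w|_{1,\Omega}\le C\,\Osc_K$. Set
\[
\ph:=Lw,\qquad a:=\|\ph-\ta\|_\omega,\qquad A:=a+\max_{K'\subset\omega}d_{K'}(\ta).
\]
It suffices to prove that $A\le C^pa$.
On each $\omega\cap\Omega_i$, we have $\div\ph,\rot\ph\in\PP_{p-1}$, so $Z:=\DD\ph$ is holomorphic there.
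By elliptic regularity, $w$ is smooth up to the diameter, from each side, in the flat discs used below.

\emph{Step 1: extension and a rough bound.}
Consider the pairs $(x,K')$ of the following two kinds.
Either $K'=K_0$ and $x\in\overline{K_0}$, or $K'\subset\omega$ and $x$ lies on the segment from $x_{K'}$ to the midpoint of an edge shared with another element of $\omega$.
There is $\rho\ge c$ such that each $B(x,8\rho)$ is contained in a flat disc $B$ that lies in $\omega$; in case (c), this refers to the specified half.
Indeed, $\mathcal F_n$ is shape-regular and $K_0$ is regular.
So we can use discs centred at the vertices of $K_0$ for $x$ near these vertices, smaller discs centred on an edge for the other $x$ near that edge, and discs inside $K'$ for the remaining $x$.
We also take $\rho$ so small that $B(x_{K'},8\rho)\subset B(x_{K'},\gamma h_{K'})$.

We claim that $Z|_{K'}$ extends holomorphically to $B$. This is clear in case (a).
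Otherwise, let $t$ be the direction of the diameter and set $Y:=t^{p+3}\DD(\nabla w)$, which is a unimodular multiple of $Z$.
On the diameter,
\[
(p+2)!\,Y=\partial_t^{p+2}(\partial_tw+i\,\partial_{\n}w).
\]
By (\textbf D), $\Re Y=0$ on a Dirichlet diameter and $\Im Y=0$ on a Neumann diameter.
Let $Y^*(z):=\overline{Y(z^*)}$, where $z^*$ is the mirror image of $z$.
In case (c), the extension is $-Y^*$ or $Y^*$, respectively.
In case (b), $\Re Y$ and $\kappa\Im Y$ are continuous across the diameter.
With $\pm$ labelling the two halves, this means that
\begin{equation}\label{reflect}
(\kappa_++\kappa_-)Y_+=2\kappa_-Y_-+(\kappa_+-\kappa_-)Y_+^*
\end{equation}
on the diameter. By Morera's theorem, this formula extends $Y_+$ to the other half, and $Y_-$ is extended in the same way.
The extensions satisfy~\eqref{reflect} on all of $B$. This proves the claim. We denote the extension of $Z|_{K'}$ by $Z_{K'}$.

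Let $\Lambda$ be the union of the lines carrying the edges in $\overline\omega$ and, in cases (b) and (c), of their mirror images.
Since $d_{K''}(\ph)\le A$ for all $K''\subset\omega$, \eqref{cauchy} gives $|Z_{K'}|\le C^pA\dist(\cdot,\Lambda)^{-(p+3)}$ on $B\setminus\Lambda$.
We remove the singular factor by a classical device; cf.~\cite{Domar}.
The function $\log|Z_{K'}|$ is subharmonic.
As $\Lambda$ consists of at most $C$ lines, the mean of $\log(1/\dist(\cdot,\Lambda))$ over any disc of radius $4\rho$ is at most $C$.
The mean value inequality therefore yields
\begin{equation}\label{rough}
|Z_{K'}|\le C^pA\qquad\text{on }B(x,4\rho).
\end{equation}

\emph{Step 2: smallness on the edges of $K_0$.}
The function $F:=\partial_z^{p+1}\ph/(p+1)!$ is holomorphic in $K_0$ and continuous on $\overline{K_0}$, and $F'=(p+2)Z$.
By Lemma~\ref{lem:split}, $\ph-\ta=\m+G'$ on $K_0$, where $\m\in[\PP_p]^2$, $\|G'\|_{K_0}\le C^pa$, and $G$ has zero mean.

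Parametrize an edge $e$ of $K_0$ as $z_e+st$, with $s\in J:=[0,h_e]$, and set $\psi(s):=\Im G(z_e+st)$.
The trace inequality gives $\|\psi\|_J\le C^pa$.
Moreover, $\psi'=\Im(t\ph)-\n\cdot(\ta+\m)$, and the last term belongs to $\PP_p$. Hence
\begin{equation}\label{psi}
\psi^{(p+2)}=(p+1)!\,\Im(t^{p+2}F),\qquad \psi^{(p+3)}=(p+2)!\,\Im(t^{p+3}Z)\qquad\text{on }J.
\end{equation}
Let $U:=\{s\in\mathbb C\mid\dist(s,J)<4\rho\}$.
The extensions of Step~1 to discs centred on $e$ agree on $e$, and hence on their overlaps.
Thus $g(s):=t^{p+3}Z_{K_0}(z_e+st)$ is holomorphic on $U$, and $(g(s)-\overline{g(\bar s)})/(2i)$ is a holomorphic extension of $\Im g|_J$ bounded by $C^pA$.

Integrate $p+3$ times from $s=0$ in the convex set $U$.
We find $\psi=\psi_0+\psi_1$, where $\psi_0\in\PP_{p+2}$ and $\psi_1$ is holomorphic with $|\psi_1|\le C^pA$ on $U$.
Then $\|\psi_0\|_J\le C^pA$, so (\textbf P) gives $|\psi|\le C^pA$ on $U$.
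By Cauchy's estimate for $\psi'$,
\[
\max_J|\psi|^2\le h_e^{-1}\|\psi\|_J^2+2\|\psi\|_J\|\psi'\|_J\le C^paA .
\]
The harmonic measure of $J$ in $U\setminus J$ is at least $c$ within distance $2\rho$ of $J$.
The two-constants theorem~\cite{Ransford} gives $|\psi|\le C^pa^\theta A^{1-\theta}$ there, with $\theta\in(0,1)$.
Cauchy's estimate and~\eqref{psi} imply, for every edge $e$ of $K_0$ with tangent $t_e$,
\begin{equation}\label{strips}
|\Im(t_e^{p+2}F)|\le\mu:=C^pa^\theta A^{1-\theta}\qquad\text{on }\overline e .
\end{equation}

\emph{Step 3: smallness inside $K_0$.}
Let $\mathcal N$ be the union of the strips $\{\zeta\mid|\Im(t_e^{p+2}\zeta)|\le\mu\}$ over the $N$ edges of $K_0$.
By~\eqref{strips}, $F(\partial K_0)\subset\mathcal N$. We claim that $F(K_0)\subset\mathcal N$.
This is clear if $F$ is constant. Otherwise, suppose that $F(z)\notin\mathcal N$.
The ray $\{\lambda F(z)\mid\lambda\ge1\}$ then misses $\mathcal N$.
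Its last point in the compact set $F(\overline{K_0})$ is not in the open set $F(K_0)$.
So that point lies in $F(\partial K_0)$, a contradiction.

A comparison of areas shows that a disc contained in $\mathcal N$ has radius at most $4N\mu/\pi$.
For $z\in B(x_{K_0},\rho)$, Bloch's theorem~\cite[Chapter~XII]{Conway} states that $F(B(z,\rho))$ contains a disc of radius $\rho|F'(z)|/72$. Therefore
\begin{equation}\label{small}
|Z|\le C^pa^\theta A^{1-\theta}\qquad\text{on }B(x_{K_0},\rho).
\end{equation}

\emph{Step 4: propagation to the patch.}
For $(x,K')$ as in Step~1, Hadamard's three-circles theorem and~\eqref{rough} give
\[
\sup_{B(x,2\rho)}|Z_{K'}|\le(C^pA)^{\frac12}\Big(\sup_{B(x,\rho)}|Z_{K'}|\Big)^{\frac12}.
\]
We may thus move the centre of the disc in~\eqref{small} by a distance up to $\rho$ along the segments of Step~1, at the price of halving $\theta$.
At the midpoint of a shared edge, we pass from one element to the other.
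Their extensions coincide in case (a). In case (b), their suprema on the disc are comparable by~\eqref{reflect}.
After at most $C$ moves, \eqref{small} holds on $B(x_{K'},\rho)$ for every $K'\subset\omega$, with a smaller $\theta\ge c$.

On these discs, \eqref{cauchy} also gives $|Z-\DD\ta|\le C^pa$.
Apply Lemma~\ref{lem:doubling} on each $K'$, recalling that $c\le h_{K'}\le C$ and $a\le A$.
We obtain $A\le C^pa^\theta A^{1-\theta}$, that is, $A\le C^{p/\theta}a$.
\end{proof}

\begin{remark}
The exponential growth in~\eqref{rigid} cannot be avoided.
Let $K$ be an interior unit square of a Cartesian mesh, centred at $0$, with $\kappa=1$ and $u=\Re z^{p+3}$ on $\omega_K$.
Let $v$ be elementwise harmonic and interpolate $u$ at the $p+1$ Chebyshev--Lobatto nodes of each edge.
The interpolation error formula and Markov's inequality give $|u-v|_{1,\omega_K}\le Cp^44^{-p}$.
On the other hand, \eqref{cauchy} gives $d_K(\curl u)\ge2^{-(p+3)}$.

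Assumption (\textbf X) cannot be dropped either.
If $\Omega=K$ is a square, $\kappa=f=1$, and $u=0$ on $\partial\Omega$, then $u\in\widetilde V_2(K)$, but $u$ is not a polynomial.
\end{remark}

\section{The hypercircle method for the exact error}\label{sec:hyper}
We define the estimator in Section~\ref{sub:est}, and prove reliability and efficiency in Sections~\ref{sub:rel} and~\ref{sub:eff}.
As in~\cite{DGM}, the exact error on a set $D$ is given by
\[
E(D)^2:=\|\kappa^{\frac12}\nabla(u-\ut_n)\|_D^2+\|\kappa^{-\frac12}(\sig-\sig_n)\|_D^2,\qquad E:=E(\Omega).
\]

\subsection{The equilibrated a posteriori error estimator}\label{sub:est}
Fix $q\ge p+2$. On each element, we solve two linear least squares problems.
The first minimizes $\widetilde\delta_K:=\|\kappa^{\frac12}(\nabla\ut_q-\widetilde\rr)\|_K$ over $\ut_q\in W_q(K)$ and $\widetilde\rr\in\mathbf W^{\div}_q(K)$, subject to
\begin{equation}\label{LSprimal}
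\ut_q=\ut_n\ \text{ on }\partial K,\qquad\Pi^0_{p-2}\ut_q=\Pi^0_{p-2}\ut_n,\qquad\div\widetilde\rr\in\PP_{p-2}(K).
\end{equation}
The second minimizes $\delta^{\mathfrak m}_K:=\|\kappa^{-\frac12}(\sig_q-\rr)\|_K$ over $\sig_q\in\mathbf W^{\div}_q(K)$ and $\rr\in\mathbf W^{\rot}_q(K)$, subject to
\begin{equation}\label{LSmixed}
\n\cdot\sig_q=\n\cdot\sig_n\ \text{ on }\partial K,\qquad\div\sig_q=\div\sig_n,\qquad\rot\rr=\rot\sig_n .
\end{equation}
Both problems use only the degrees of freedom of $\ut_n$ and $\sig_n$ on $K$.
From now on, the symbols above denote the minimizers and the minimal values. The local error estimators are
\begin{equation}\label{estimator}
\eta_K:=\|\kappa^{\frac12}\nabla\ut_q+\kappa^{-\frac12}\sig_q\|_K,\qquad\delta_K:=\widetilde\delta_K+\delta^{\mathfrak m}_K .
\end{equation}

\begin{prop}\label{prop:LS}
Assume (\textbf{G1}), (\textbf{G2}), and (\textbf K). Both problems have unique solutions, and
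\begin{equation}\label{delta}
\begin{split}
\|\kappa^{\frac12}\nabla(\ut_n-\ut_q)\|_K&\le\widetilde\delta_K\le C^p2^{-bq}\,d_K(\curl\ut_n),\\
\|\kappa^{-\frac12}(\sig_n-\sig_q)\|_K&\le\delta_K^{\mathfrak m}\le C^p2^{-bq}\,d_K(\sig_n).
\end{split}
\end{equation}
\end{prop}
\begin{proof}
We may take $h_K=1$ and $\kappa=1$. For any pair satisfying~\eqref{LSprimal},
\[
(\nabla(\ut_q-\ut_n),\nabla\ut_n-\widetilde\rr)_K=-(\ut_q-\ut_n,\Delta\ut_n-\div\widetilde\rr)_K=0 .
\]
For any pair satisfying~\eqref{LSmixed}, we have $\sig_q-\sig_n=\curl v$ with $v\in H^1_0(K)$, and
\[
(\curl v,\sig_n-\rr)_K=(v,\rot(\sig_n-\rr))_K=0 .
\]
Hence
\[
\begin{split}
\|\nabla\ut_q-\widetilde\rr\|_K^2&=|\ut_q-\ut_n|_{1,K}^2+\|\nabla\ut_n-\widetilde\rr\|_K^2,\\
\|\sig_q-\rr\|_K^2&=\|\sig_q-\sig_n\|_K^2+\|\sig_n-\rr\|_K^2 .
\end{split}
\]
This proves uniqueness and the left inequalities. It remains to exhibit admissible pairs that obey the right inequalities.

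Subtract from $\sig_n$ its best approximation in $[\PP_{p+1}]^2$, and apply Lemma~\ref{lem:split} with $k=p+1$.
We get $\sig_n=\m+\curl\chi=\m+\nabla\chi^*$, where $\m\in[\PP_{p+1}]^2$, $\chi\in\mathcal H_{p+2}(K)$, and $|\chi|_{1,K}\le C^pd_K(\sig_n)$.
By Lemma~\ref{lem:hp}, the pair $(\m+\curl\chi_q,\ \m+\nabla\chi_q^*)$ satisfies~\eqref{LSmixed} and the required bound.

The same decomposition of $\curl\ut_n$ gives $\ut_n=Q+\chi$, with $Q\in\PP_{p+2}$ and a new $\chi\in\mathcal H_{p+2}(K)$ such that $|\chi|_{1,K}\le C^pd_K(\curl\ut_n)$.
Let $\beta$ be the cubic bubble of one fan triangle of $K$, extended by zero.
Define $m\in\PP_{p-2}$ by
\[
(\beta m,m')_K=(\chi-\chi_q,m')_K\qquad\forall m'\in\PP_{p-2}.
\]
Taking $m'=m$ and using (\textbf P) and the Friedrichs inequality, we find $|\beta m|_{1,K}\le C^p|\chi-\chi_q|_{1,K}$.
The pair $(Q+\chi_q+\beta m,\ \nabla Q-\curl\chi^*_q)$ satisfies~\eqref{LSprimal}, because $\Delta Q=\Delta\ut_n$.
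Since $\nabla\chi=-\curl\chi^*$, Lemma~\ref{lem:hp} gives the required bound.
\end{proof}

\subsection{Reliability}\label{sub:rel}
Let $\bar u$ solve~\eqref{pde} with right-hand side $\Pi^0_{p-1}f$, and set $\bar\sig:=-\kappa\nabla\bar u$.
Testing the difference of the two problems with $u-\bar u$ gives
\begin{equation}\label{ubar}
\|\kappa^{\frac12}\nabla(u-\bar u)\|_\Omega=\|\kappa^{-\frac12}(\sig-\bar\sig)\|_\Omega\le\osc .
\end{equation}
By~\eqref{adm}, $\bar u-\ut_n$ vanishes on $\Gamma_D$, while $\bar\sig-\sig_n$ is divergence free with zero normal trace on $\Gamma_N$.
Hence $\nabla(\bar u-\ut_n)$ and $\bar\sig-\sig_n$ are orthogonal.
With $H_K:=\|\kappa^{\frac12}\nabla\ut_n+\kappa^{-\frac12}\sig_n\|_K$, this is the identity of Prager and Synge:
\begin{equation}\label{PS}
H^2=\|\kappa^{\frac12}\nabla(\bar u-\ut_n)\|_\Omega^2+\|\kappa^{-\frac12}(\bar\sig-\sig_n)\|_\Omega^2 .
\end{equation}
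The triangle inequality and~\eqref{ubar} yield $|E-H|\le\sqrt2\,\osc$.
The quantity $H$ is not computable, but the left inequalities in~\eqref{delta} give
\begin{equation}\label{Heta}
|H_K-\eta_K|\le\delta_K,\qquad\text{and so}\qquad|H-\eta|\le\delta .
\end{equation}
These estimates establish the guaranteed two-sided bound.

\begin{thm}\label{thm:rel}
Assume (\textbf{G1}), (\textbf{G2}), (\textbf K), and (\textbf D), and let $\ut_n$ and $\sig_n$ satisfy~\eqref{adm}. For all $q\ge p+2$,
\begin{equation}\label{reliability}
\eta-\delta-\sqrt2\,\osc\;\le\;E\;\le\;\eta+\delta+\sqrt2\,\osc .
\end{equation}
\end{thm}

\subsection{Efficiency}\label{sub:eff}
We now bound the width of the interval in~\eqref{reliability} by the exact error.
Apply Theorem~\ref{thm:rigid} with $L=\curl$ and $\ta=\curl\ut_n$, and then with $L=\nabla$ and $\ta=-\kappa^{-1}\sig_n$.
Together with~\eqref{delta}, this gives
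\begin{equation}\label{key}
\begin{split}
\widetilde\delta_K&\le C^p2^{-bq}\big(\|\kappa^{\frac12}\nabla(u-\ut_n)\|_{\omega_K}+\Osc_K\big),\\
\delta^{\mathfrak m}_K&\le C^p2^{-bq}\big(\|\kappa^{-\frac12}(\sig-\sig_n)\|_{\omega_K}+\Osc_K\big).
\end{split}
\end{equation}
The patches have bounded overlap, so $\delta\le C^p2^{-bq}(E+\Osc)$.
If $q\ge M(p+\log(1/\varepsilon))$ with $M\ge3$ large enough, we deduce
\[
2\delta_K\le\varepsilon\,(E(\omega_K)+\Osc_K),\qquad2\delta\le\varepsilon\,(E+\Osc).
\]
Since $\kappa^{\frac12}\nabla u+\kappa^{-\frac12}\sig=0$, we have $H_K\le\sqrt2\,E(K)$.
By~\eqref{Heta}, $\eta_K+\delta_K\le\sqrt2\,E(K)+2\delta_K$.
By~\eqref{reliability}, both $\eta+\delta$ and $\eta-\delta$ differ from $E$ by at most $2\delta+\sqrt2\,\osc$.
This proves the main result.

\begin{thm}\label{thm:eff}
Assume (\textbf{G1}), (\textbf{G2}), (\textbf K), (\textbf D), and (\textbf X), and let $\ut_n$ and $\sig_n$ satisfy~\eqref{adm}.
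There is $M$, depending only on $\gamma$, $k_*$, $k^*$, and $\operatorname{card}(\mathcal X)$, with the following property.
For all $p\ge1$, $\varepsilon\in(0,1]$, and $q\ge M(p+\log(1/\varepsilon))$,
\begin{equation}\label{localeff}
\eta_K+\delta_K\le\sqrt2\,E(K)+\varepsilon\big(E(\omega_K)+\Osc_K\big)\qquad\forall K\in\Tn,
\end{equation}
and
\begin{equation}\label{globaleff}
\begin{split}
\eta+\delta&\le(1+\varepsilon)E+\sqrt2\,\osc+\varepsilon\,\Osc,\\
\eta-\delta&\ge(1-\varepsilon)E-\sqrt2\,\osc-\varepsilon\,\Osc .
\end{split}
\end{equation}
In particular, $M$ is independent of the mesh size, of $p$, and of the stabilizations.
\end{thm}

\begin{remark}\label{rem:old}
The estimator $\eta_{\mathfrak{eq}}$ of~\cite{DGM} is not bounded by any multiple of $E+\osc+\Osc$.
Take $p=1$, $\kappa=1$, $\Gamma_N=\emptyset$, and $u=xy$ on a uniform Cartesian mesh, with the same stabilization on all squares.
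The flux belongs to $\nabla\PP_2$, so $\sig_n=\sig$.
On a square of centre $(x_0,y_0)$ and side $h$, the stabilization acts on the part $m=(x-x_0)(y-y_0)$ of $u$ and on the part $\pm m/h^2$ of a nodal basis function.
The signs alternate around each interior vertex, so the consistency errors cancel and $\ut_n=u$.
Thus $E=\osc=\Osc=0$, whereas $\eta_{\mathfrak{eq}}^2$ contains the positive stabilization energy of $m$.
\end{remark}

\begin{remark}
Neither (\textbf X) nor patches are needed for a bound of the form~\eqref{old}.
The right-hand sides of~\eqref{delta} are at most $C^p2^{-bq}(E(K)+E_\Pi(K))$.
Hence~\eqref{localeff} also holds with $E(K)+E_\Pi(K)$ in place of $E(\omega_K)+\Osc_K$.
\end{remark}

\begin{remark}
The value of $M$ need not be known. The bound~\eqref{reliability} holds for every $q\ge p+2$, and its width is computable.
For the explicit choice $q=p+2+\lceil p\log p\rceil$, the factor $C^p2^{-bq}$ in~\eqref{key} is bounded uniformly in $p$ and tends to zero as $p\to\infty$.

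The local problems have $O(q^3)$ unknowns, against $O(p^2)$ in~\cite{CGM}.
They are independent of each other. Their solution operators depend only on $p$, $q$, and the shape of $K$, so they can be computed once per shape.
\end{remark}

\section{Local flux reconstruction}\label{sec:local}
We now estimate the error of the primal method without solving the mixed one.
As in~\cite[Section~5]{DGM}, we take $\kappa=1$ and $\Gamma_N=\emptyset$.
The functions $\ut_q$ of~\eqref{LSprimal} agree with $\ut_n$ on the skeleton, so they form a function in $H^1(\Omega)$.
We correct it by one piecewise linear solve, whose size does not depend on $p$, and then equilibrate on vertex patches as in~\cite{BPS,EV,ESV}.

Let $\phi_\nu$ be the hat functions of $\mathcal F_n$, with patches $\omega_\nu$.
Let $z_n\in H^1_0(\Omega)$ be the piecewise linear function on $\mathcal F_n$ such that $s:=\ut_q+z_n$ satisfies
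\begin{equation}\label{coarse}
(\nabla s,\nabla\phi_\nu)_\Omega=(\Pi^0_{p-1}f,\phi_\nu)_\Omega\qquad\text{for all interior vertices $\nu$ of }\mathcal F_n .
\end{equation}
For every vertex $\nu$, set $g_\nu:=\phi_\nu\Pi^0_{p-1}f-\nabla\phi_\nu\cdot\nabla s$ and $\boldsymbol\xi_\nu:=\phi_\nu\nabla s$.
By~\eqref{coarse}, $g_\nu$ has zero mean if $\nu$ is interior.
Let $\sig^\nu$ minimize $\|\ta+\boldsymbol\xi_\nu\|_{\omega_\nu}$ over the $H(\div)$ conforming Raviart--Thomas fields $\ta$ of order $q+1$ on $\mathcal S_q|_{\omega_\nu}$ such that $\div\ta=g_\nu$ and $\n\cdot\ta=0$ on the part of $\partial\omega_\nu$ where $\phi_\nu=0$.
Extend $\sig^\nu$ by zero and define
\[
\sig^\sharp:=\sum_\nu\sig^\nu,\qquad\eta_{\mathfrak{flux}}:=\|\nabla\ut_q+\sig^\sharp\|_\Omega+\widetilde\delta .
\]

The data $g_\nu$ and $\boldsymbol\xi_\nu$ are piecewise polynomials of degree at most $q$.
For such data, Ern, Smears, and Vohral\'ik~\cite[Theorem~1.1]{ESV} proved that
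\begin{equation}\label{ESV}
\|\sig^\nu+\boldsymbol\xi_\nu\|_{\omega_\nu}\le C\sup_{v\ne0}\frac{(g_\nu,v)_{\omega_\nu}-(\boldsymbol\xi_\nu,\nabla v)_{\omega_\nu}}{|v|_{1,\omega_\nu}},
\end{equation}
with $C$ depending only on the shape regularity of the triangulation.
Here $v\in H^1(\omega_\nu)$ has zero mean if $\nu$ is interior, and vanishes on the two boundary edges at $\nu$ otherwise.

\begin{thm}\label{thm:local}
Assume (\textbf{G1}), (\textbf{G2}), (\textbf K), (\textbf D), and (\textbf X), with $\kappa=1$ and $\Gamma_N=\emptyset$.
Let $\ut_n$ satisfy the first line of~\eqref{adm}, and let $q\ge Mp$. Then
\[
|u-\ut_n|_{1,\Omega}\le\eta_{\mathfrak{flux}}+\osc,\qquad
\eta_{\mathfrak{flux}}\le C\big(|u-\ut_n|_{1,\Omega}+\osc+\Osc\big),
\]
where $C$ is independent of the mesh size, of $p$ and $q$, and of the stabilization.
\end{thm}
\begin{proof}
The hat functions sum to one, so $\sig^\sharp\in H(\div,\Omega)$ and $\div\sig^\sharp=\Pi^0_{p-1}f$.
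As in~\eqref{PS}, $|\bar u-\ut_q|_{1,\Omega}\le\|\nabla\ut_q+\sig^\sharp\|_\Omega$.
The first bound follows from~\eqref{delta} and~\eqref{ubar}.

For $v$ as in~\eqref{ESV}, the product $\phi_\nu v$ belongs to $H^1_0(\Omega)$.
The numerator in~\eqref{ESV} therefore equals $(\nabla(\bar u-s),\nabla(\phi_\nu v))_{\omega_\nu}$.
The Poincar\'e--Friedrichs inequality gives $|\phi_\nu v|_{1,\omega_\nu}\le C|v|_{1,\omega_\nu}$, whence $\|\sig^\nu+\boldsymbol\xi_\nu\|_{\omega_\nu}\le C|\bar u-s|_{1,\omega_\nu}$.
Each fan triangle lies in three patches, so
\[
\|\nabla s+\sig^\sharp\|_\Omega\le C|\bar u-s|_{1,\Omega}.
\]
By~\eqref{coarse}, $z_n$ is the Galerkin projection of $\bar u-\ut_q$.
Thus $|z_n|_{1,\Omega}^2+|\bar u-s|_{1,\Omega}^2=|\bar u-\ut_q|_{1,\Omega}^2$, and
\[
\|\nabla\ut_q+\sig^\sharp\|_\Omega\le C|\bar u-\ut_q|_{1,\Omega}\le C\big(|u-\ut_n|_{1,\Omega}+\osc+\widetilde\delta\,\big).
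\]
The first line of~\eqref{key} bounds $\widetilde\delta$ and completes the proof.
\end{proof}

Unlike the construction of~\cite{CGM}, this one needs the global solve~\eqref{coarse}, and we claim only a global lower bound for it.
In return, it controls the exact error with upper constant one, and it is $p$-robust however many edges two elements share.

\section{Conclusion}\label{sec:concl}
We obtained a hypercircle estimator that encloses the exact error of the primal and mixed VEM.
Up to data oscillation, it is locally efficient and its effectivity index is as close to one as desired, uniformly in the mesh size, the degree, and the stabilization.
The reason is that the exact error controls the nonpolynomial part of a virtual function with a constant exponential in $p$, and geometric subtriangulations compensate for this constant.
The same argument gives a $p$-robust estimator for the primal method alone.

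Our results are theoretical, and we have not measured how large $q$ has to be in practice.
The proof of the rigidity theorem relies on complex analysis, so the three dimensional case remains open.

\end{document}
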